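\documentclass[a4paper,english]{lipics-v2021}
\usepackage{amsmath,amssymb,xspace}
\hideLIPIcs
\nolinenumbers

\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\cmpl}{\textup{\textsc{CSMP}}\xspace}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\YES}{\textup{\textsf{YES}}}

\title{Tight Bounds for Coordinated Motion Planning with Sliding Robots}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[300]{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{coordinated motion planning on graphs, parameterized complexity, Exponential Time Hypothesis, kernelization}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Coordinated Sliding-Motion Planning} (CSMP), $k$ robots occupy distinct vertices of a graph with $n$ vertices and $m$ edges, and some of them have destinations. A move slides one robot along a path that contains no other robot, and the question is whether $\ell$ moves suffice to reach all destinations. Eiben, Ganian, Kanj and Ramanujan proved that the problem is fixed-parameter tractable parameterized by $k$. Their algorithm runs a topological minor test on a triple-exponential number of patterns.

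We determine the optimal dependence on $k$. First, we solve CSMP on arbitrary graphs in time $2^{\bigoh(k\log k)}\cdot(n+m)$. Second, we show that under the Exponential Time Hypothesis there is no $2^{o(k\log k)}\cdot n^{\bigoh(1)}$-time algorithm, and not even a $2^{o(n\log n)}$-time algorithm. Third, we show that CSMP has no kernel of size polynomial in $k+\ell$ unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}$. Along the way, we improve the bound on the makespan of an optimal schedule from $2^{\bigoh(k^4)}$ to $\bigoh(k^3)$.
\end{abstract}

\section{Introduction}

Coordinated motion planning asks for a short collision-free schedule that takes a team of robots to prescribed positions. In some settings, such as moving coins or rearranging trapped atoms, the natural cost is the number of times an object is moved, regardless of how far it travels~\cite{CDP,CMMN}. On graphs, this leads to \textsc{Coordinated Sliding-Motion Planning} (\cmpl). Here $k$ robots stand on distinct vertices of an undirected graph $G$, and some or all of them have destinations. In one move, a single robot slides along a path of any length that contains no other robot. The task is to decide whether there is a schedule whose \emph{makespan}, that is, number of moves, is at most a given integer $\ell$.

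The problem is \textsf{NP}-hard~\cite{CDP}, and a search of the configuration space solves it in time $n^{\bigoh(k)}$. Cooper, Maaz, Mouawad and Nishimura~\cite{CMMN} left open whether it is fixed-parameter tractable in $k$, and Eiben, Ganian, Kanj and Ramanujan~\cite{EGKR} proved that it is. They bound the optimal makespan by $2^{\bigoh(k^4)}$, enumerate $2^{2^{2^{\bigoh(k^4)}}}$ rooted graphs, and test each for containment as a topological minor. The running time is cubic in the size of the graph, and its dependence on $k$ is not explicit. In this paper, we ask what the true dependence on $k$ is.

\subparagraph{Contributions and Techniques.}
We show that the answer is $2^{\Theta(k\log k)}$, assuming the Exponential Time Hypothesis (ETH), and we rule out polynomial kernels.

\smallskip
\noindent\textbf{The algorithm.}
We solve \cmpl in time $2^{\bigoh(k\log k)}\cdot(n+m)$ (Theorem~\ref{thm:alg}), without minor testing. If the spanning trees of $G$ have few leaves, then $G$ is a subdivision of a small graph. An $\bigoh(k^3)$ bound on the makespan then allows us to shrink $G$ to $k^{\bigoh(1)}$ vertices. If some spanning tree has many leaves, then $3k$ moves suffice. In this case we reduce $G$ to a few long paths plus a few extra vertices, which may be attached to the paths arbitrarily. We then describe a schedule by $\bigoh(k\log k)$ bits, from which suitable stopping points can be found greedily.

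\smallskip
\noindent\textbf{The matching lower bound.}
Under ETH, \cmpl cannot be solved in time $2^{o(n\log n)}$, even if all robots have destinations and $\ell\le 2k$ (Theorem~\ref{thm:eth}). The difficulty is that $\bigoh(k)$ moves must verify a formula with $\Theta(k\log k)$ clauses. We let the free vertices form a forest that changes one vertex at a time. Its edges span logarithmically many time scales, and a single move traverses one new edge of each scale. Thus one move checks logarithmically many constraints.

\smallskip
\noindent\textbf{Kernelization.}
The long paths left by our preprocessing cannot be avoided: \cmpl has no kernel of size polynomial in $k+\ell$ unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}$ (Theorem~\ref{thm:kernel}). In contrast, the variant with indistinguishable robots has a kernel with $\bigoh(k)$ vertices~\cite{CMMN}.

\subparagraph{Related Work.}
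Sliding moves on graphs were studied by C\u{a}linescu, Dumitrescu and Pach~\cite{CDP}. Parameterized by $\ell$ alone, \cmpl is \textsf{W}[1]-hard~\cite{CMMN}, while it is fixed-parameter tractable on planar graphs when only one robot has a destination~\cite{EGKR}. For minor-free classes, see also the recent work of M\"ahlmann et al.~\cite{MOS} on a logic with connectivity predicates and its use in reconfiguration. We do not pursue this parameterization here. Bousquet, El Sabeh, Mouawad and Nishimura~\cite{BEMN} show fixed-parameter tractability in $k$ for a variant in which every robot moves at most once, so that no intermediate stops need to be chosen. Parameterized algorithms for single-edge moves appear in~\cite{DEGKR,DEGK}. For the related token swapping problem, Miltzow et al.~\cite{MNO} exclude $2^{o(n)}$-time algorithms under ETH.

Several of our ingredients have precedents. Our makespan bound uses a version of the havens of~\cite{DEGKR,EGKR}, and paths of degree-2 vertices are also shortened in~\cite{EGKR}. The dichotomy between many leaves and few branching vertices is classical~\cite{KW}. Packing logarithmically many bits into one value, and guessing how often each value is used, are ideas from the lower bounds of Cygan et al.~\cite{CFG} for graph embedding problems. Gaining a logarithm from separate time scales was inspired by the lower bound of P\u{a}tra\c{s}cu and Demaine~\cite{PD} for dynamic connectivity. The instance selector in Section~\ref{sec:kernel} resembles the one of Bodlaender, Thomass\'e and Yeo~\cite{BTY} for \textsc{Disjoint Factors}.

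\section{Terminology and Problem Definition}

Graphs are finite, simple and undirected. We write $[r]=\{1,\dots,r\}$ and $[0,r)=\{0,\dots,r-1\}$. Logarithms are binary. We refer to~\cite{book} for parameterized complexity.

\subparagraph*{Problem Formalization.}
An instance of \cmpl consists of a graph $G$ with $n$ vertices and $m$ edges, $k\ge1$ robots with distinct starting vertices, distinct destinations for some of the robots, and an integer $\ell$. Starting vertices and destinations are \emph{terminals}. The set of terminals is denoted by $T$, so $|T|\le 2k$.

A \emph{configuration} places the robots on distinct vertices. A \emph{move} takes one robot to another vertex along a path that contains no other robot. We may also specify a move by a walk, which can be shortened to a path, or dropped if it is closed. Every move can be reversed. A \emph{schedule} is a sequence of moves from the starting configuration after which every robot with a destination stands on it. A \emph{solution} is a schedule with at most $\ell$ moves.

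With the robots understood, $\opt(G)$ denotes the minimum makespan of a schedule, or $\infty$ if there is none. The instance is \emph{feasible} if $\opt(G)<\infty$. We use two known facts about moving robots.

\begin{proposition}[\cite{CDP}]\label{prop:unlabeled}
In a connected graph, any configuration of $k$ robots can be transformed by at most $k$ moves into some configuration that occupies a prescribed set of $k$ vertices.
\end{proposition}

\begin{proposition}[\cite{KMS}]\label{prop:kms}
If one configuration on an $n$-vertex graph can be reached from another, then it can be reached by $\bigoh(n^3)$ moves along single edges.
\end{proposition}

\subparagraph*{Lower-Bound Tools.}
In a 3-CNF formula, each clause has one, two or three literals, on distinct variables. The first statement below combines the Sparsification Lemma with the standard reduction to three occurrences per variable. The second is a special case of the cross-composition theorem.

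\begin{proposition}[\cite{IPZ,Tovey}]\label{prop:eth}
Under ETH, satisfiability of 3-CNF formulas with $N$ variables, each occurring in at most three clauses, cannot be decided in time $2^{o(N)}$.
\end{proposition}

\begin{proposition}[\cite{BJK}]\label{prop:cross}
Suppose that a polynomial-time algorithm turns any $t$ 3-CNF formulas on the same $\nu$ variables into one instance of a parameterized problem, with parameter $(\nu+\log t)^{\bigoh(1)}$, which is a \YES-instance if and only if at least one of the formulas is satisfiable. Then the problem has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}$.
\end{proposition}

\section{An Optimal Algorithm for CSMP Parameterized by the Number of Robots}

In this section, we compute $\opt(G)$ in time $2^{\bigoh(k\log k)}\cdot(n+m)$. We assume that $G$ is connected, since the components can be handled separately and their optima added.

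There are three steps. (i) We bound the makespan by $\bigoh(k^3)$, which suffices for graphs with few vertices of degree at least three. (ii) We show that in all other graphs $3k$ moves are enough, and we reduce the graph to few paths and few additional vertices. (iii) We find short schedules in graphs of this form.

\subsection{A Cubic Bound on the Makespan}

A \emph{thread} is a path whose vertices are non-terminals of degree at most two in $G$. To \emph{shorten} a thread is to contract some of its edges.

\begin{lemma}\label{lem:thread}
Let $G'$ be obtained from $G$ by shortening a thread to $\mu\ge k+1$ vertices. Then $\opt(G)\le\opt(G')$. If $\opt(G)$ is finite, then so is $\opt(G')$. If $\opt(G)\le\mu$, then $\opt(G')=\opt(G)$.
\end{lemma}

\begin{proof}
The first claim holds because $G$ is a subdivision of $G'$.

For the second, split a schedule in $G$ into single-edge steps. We simulate it in $G'$, preserving all positions outside the thread and the order of the robots inside it. Steps within the thread are skipped. A robot that leaves through an end of the thread is the closest one to that end, so it can slide out. Before a robot enters, we push the at most $k-1$ robots inside towards the opposite end.

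For the third, an optimal schedule stops at no more than $\mu$ vertices of the thread. Any other vertex of the thread can be suppressed, or deleted if it is a leaf, without affecting the schedule. Doing so until $\mu$ vertices remain yields $G'$.
\end{proof}

\begin{lemma}\label{lem:cubic}
Every feasible instance satisfies $\opt(G)=\bigoh(k^3)$.
\end{lemma}

\begin{proof}
Fix the final configuration of some schedule. By Proposition~\ref{prop:kms}, we may assume that $n>10k+1$. A \emph{haven} consists of an edge $wu$ and disjoint $k$-sets $A,B\subseteq V(G)\setminus\{w,u\}$ such that $A\cup\{w\}$ and $B\cup\{w\}$ induce connected subgraphs.

Suppose first that there is a haven. By Proposition~\ref{prop:unlabeled}, both the starting and the final configuration can be moved onto $A$ with $k$ moves. It remains to permute the robots on $A$. Order $A$ as $a_1,\dots,a_k$ so that every prefix is connected together with $w$. Then $A$ works as a stack with bottom $a_k$, accessed through $w$. The same holds for $B$, and $u$ stores one robot.

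We fix the positions of $A$ from the bottom up. In each round we transfer all robots not yet fixed to $B$, except that the one needed next goes to $u$. We then return that robot to $A$, followed by the others. This takes $\bigoh(k^2)$ moves in total.

Now suppose that there is no haven. Root a spanning tree $S$ at a vertex whose removal leaves components with at most $n/2$ vertices. Let $Z$ be the set of vertices with at least $4k$ proper descendants. For $w\in Z$, every component of $S-w$ misses at least $4k$ vertices of $S-w$.

We claim that every $w\in Z$ has degree at most two in $G$. Otherwise, by deleting further tree edges if necessary, we can split $S-w$ into at least three connected parts that each contain a neighbor of $w$. The parts other than a largest one have at least $4k$ vertices in total. Set aside a smallest of these, and take a neighbor $u$ of $w$ in it. The remaining parts can be divided into two groups with at least $k$ vertices each. Indeed, if the largest part has at least $k$ vertices, it forms one group, and at least $2k$ vertices are left for the other. If not, the remaining parts have fewer than $k$ vertices each and at least $4k$ in total, and we divide them greedily. Growing $A$ and $B$ from $w$ inside the two groups gives a haven, a contradiction.

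Hence $Z$ is a path, and at most two subtrees of $S$, each with at most $4k$ vertices, lie outside it. In particular, $|Z|>2k+1$. Use Proposition~\ref{prop:unlabeled} to move both the starting and the final configuration onto the first $k$ vertices of $Z$. This gives a feasible instance in which the rest of $Z$ is a thread. Shortening this thread to $k+1$ vertices leaves a graph with at most $10k+1$ vertices. Lemma~\ref{lem:thread} and Proposition~\ref{prop:kms} complete the proof.
\end{proof}

\subsection{Exploiting Spanning Trees with Many Leaves}

\begin{lemma}\label{lem:leaves}
Given a connected graph $H$ and an integer $\lambda\ge2$, we can in linear time either find a spanning tree with at least $\lambda$ leaves, or conclude that the vertices of degree at least three have total degree at most $4\lambda^3$.
\end{lemma}

\begin{proof}
If a vertex has degree at least $\lambda$, extend its star to a spanning tree. Otherwise, greedily choose a maximal family of vertex-disjoint $K_{1,3}$ subgraphs. If there are at least $\lambda$ of them, any spanning tree containing them has at least $\lambda$ leaves. If there are fewer, every vertex of degree at least three lies in the closed neighborhood of one of at most $4\lambda$ vertices. There are then at most $4\lambda^2$ such vertices, each of degree less than $\lambda$.
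\end{proof}

\begin{lemma}\label{lem:3k}
If $G$ has a spanning tree with at least $2k$ leaves, then $\opt(G)\le3k$.
\end{lemma}

\begin{proof}
Extend the destinations to a full configuration, and choose disjoint sets $A,B$ of $k$ leaves each. By Proposition~\ref{prop:unlabeled}, at most $k$ moves lead from the start to a configuration on $A$, and at most $k$ moves lead from some configuration on $B$ to the destinations. In between, each robot goes from its leaf in $A$ to its leaf in $B$ along the tree, avoiding all other leaves.
\end{proof}

The next lemma says that a part of the graph with enough parking places can simulate any other part with the same connections.

\begin{lemma}\label{lem:bays}
Let $G$ and $G'$ carry the same robots. Let $A$ and $A'$ be unions of components of $G-T$ and $G'-T$, respectively, with $G-A=G'-A'$. Suppose that $B\subseteq A'$ has the following property. Whenever terminals $a,b$ (possibly equal) have neighbors in a common component of $G[A]$, at least $k$ vertices of $B$ are joined in $G'$ to both $a$ and $b$ by paths with all internal vertices in $A'\setminus B$. Then $\opt(G')\le\opt(G)$.
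\end{lemma}

\begin{proof}
We simulate a schedule in $G$. Robots outside $A$ keep their positions, and robots in $A$ are kept on distinct vertices of $B$. Consider a visit of a robot to $A$, which may span several moves. The robot enters from a terminal $a$ and leaves to a terminal $b$. If it never leaves, put $b=a$.

When the visit begins, one of the $k$ vertices provided for $(a,b)$, say $x$, holds no other robot. We send the robot from $a$ to $x$ at that point, and from $x$ to $b$ when the visit ends. Moves lying entirely within the visit are skipped. Both paths are unobstructed, since no robot stops in $A'\setminus B$. The number of moves does not increase.
\end{proof}

\begin{lemma}\label{lem:paths}
In time $k^{\bigoh(1)}\cdot(n+m)$ we can compute a graph $G'$ with $\opt(G')=\opt(G)$ and a set $X\supseteq T$ of $\bigoh(k^6)$ vertices such that $G'-X$ is a disjoint union of $\bigoh(k^6)$ paths.
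\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:leaves} with $\lambda=3k$ to each component $C$ of $G-T$. If a tree is found, replace $C$ by $k$ new vertices, each with neighborhood $N(C)$. Lemma~\ref{lem:bays}, with $B$ the set of new vertices, shows that the optimum does not increase. Conversely, pick a neighbor in $C$ for each terminal in $N(C)$. At least $k$ leaves of the tree are not picked, and taking them as $B$ shows that the optimum does not decrease. After these replacements, in every component of $G-T$ the vertices of degree at least three have total degree $\bigoh(k^3)$, where degrees are taken within the component.

Next we bound the number of components. Say that a component \emph{serves} $(a,b)\in T^2$ if it has neighbors of both $a$ and $b$. Initially all components are \emph{active}. While some pair is served by at least one but fewer than $k$ active components, make these components inactive. Each pair causes this at most once. Afterwards, for each pair still served by an active component, select $k$ active components that serve it. Delete all active components that were not selected.

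Deletion cannot decrease the optimum. It does not increase it either, by Lemma~\ref{lem:bays}: take for $A$ the union of the active components, for $A'$ the union of the selected ones, and for $B$ one vertex from each selected component. At most $k|T|^2\le4k^3$ components remain.

Let $X$ consist of $T$ and, from each remaining component, all its vertices of degree at least three and one arbitrary vertex (which handles cycles). Each component contributes $\bigoh(k^3)$ vertices to $X$ and falls apart into $\bigoh(k^3)$ paths.
\end{proof}

\subsection{Recovering a Schedule from a Sketch}

\begin{lemma}\label{lem:sketch}
Let $X\supseteq T$ be a given set of at most $s$ vertices such that $G-X$ is a disjoint union of at most $s$ paths, and let $\ell\ge1$. If $\opt(G)\le\ell$, then an optimal schedule can be found in time $(s+\ell)^{\bigoh(\ell)}\cdot(n+m)$.
\end{lemma}

\begin{proof}
Note that $k\le s$. Order the vertices of $G-X$ by listing its paths one after another.

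For distinct $a,b\in X$, an \emph{$a$-$b$ link} is an inclusion-minimal subpath of $G-X$ that contains a neighbor of $a$ and a neighbor of $b$. A one-vertex link is disjoint from all other $a$-$b$ links. Every other link joins two consecutive vertices of $N(a)\cup N(b)$ on a path. Hence each vertex lies in at most two $a$-$b$ links. Call the pair $a,b$ \emph{rich} if it has more than $2k$ links. In every configuration, a rich pair has a link that contains no robot.

Mark the ends of the paths of $G-X$, and the ends of all links of pairs that are not rich. A \emph{zone} is a single marked vertex or a maximal subpath of unmarked vertices. There are $\bigoh(s^3)$ zones, and they can be computed in time $s^{\bigoh(1)}(n+m)$.

Fix an optimal schedule. Call a vertex outside $X$ \emph{special} if some move starts or ends there. In addition, if a move starts outside $X$ and first meets $X$ in $a$, then the vertex preceding $a$ is special and receives the \emph{tag} $a$. Symmetrically, if a move ends outside $X$ and last meets $X$ in $a$, then the vertex following $a$ is special and receives the tag $a$. Let $y_1<\dots<y_r$ be the special vertices. We have $r\le4\ell$, and there are at most $2\ell$ tags in total.

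The \emph{sketch} of the schedule records the zone and the tags of each $y_i$. A \emph{realization} of the sketch is a sequence $y'_1<\dots<y'_r$ in which each $y'_i$ lies in the zone of $y_i$ and is adjacent to all tags of $y_i$.

Take any realization, and replace each $y_i$ by $y'_i$ in all configurations of the schedule. The first configuration and all destinations are unaffected, since $T\subseteq X$. We claim that every move remains possible. Its original path splits into pieces of four kinds.
\begin{itemize}
\item An edge within $X$. This can be kept, as positions in $X$ are unchanged.
\item An edge from some $y_i$ to one of its tags. The same edge exists for $y'_i$.
\item A subpath of $G-X$ from $y_i$ to $y_j$. The vertices $y'_i$ and $y'_j$ lie on a common path, and $y'_h$ lies between them exactly when $y_h$ lies between $y_i$ and $y_j$. So the new subpath contains no other robot.
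\item A path between $a,b\in X$ with nonempty interior in $G-X$. If the pair is rich, we use an unoccupied link. Otherwise, the piece contains a link with no other robot on it. This link is a union of zones, and robots keep their zones, so it still contains no other robot.
\end{itemize}
This proves the claim.

The algorithm enumerates all $(s+\ell)^{\bigoh(\ell)}$ possible sketches. For each, it chooses $y'_1,y'_2,\dots$ in turn, each as early as possible. This finds a realization whenever one exists. It then tries all $(s+\ell)^{\bigoh(\ell)}$ sequences of at most $\ell$ pairs (robot, target) with targets in $X\cup\{y'_1,\dots,y'_r\}$, checking each move by breadth-first search. By the claim, the shortest schedule found is optimal.
\end{proof}

\begin{theorem}\label{thm:alg}
\cmpl can be solved in time $2^{\bigoh(k\log k)}\cdot(n+m)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:leaves} to $G$ with $\lambda=2k$. If a tree is found, then $\opt(G)\le3k$ by Lemma~\ref{lem:3k}. We apply Lemma~\ref{lem:paths}, and then Lemma~\ref{lem:sketch} with $s=\bigoh(k^6)$ and the bound $3k$ on the makespan.

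Otherwise, the terminals and the vertices of degree at least three have total degree $\bigoh(k^3)$. Removing them leaves $\bigoh(k^3)$ threads. Let $\mu=\bigoh(k^3)$ be the bound of Lemma~\ref{lem:cubic}, taken to be at least $k+1$, and shorten every longer thread to $\mu$ vertices. By Lemma~\ref{lem:thread} this preserves the optimum, whether it is finite or not. The resulting graph has $\bigoh(k^6)$ vertices and therefore $2^{\bigoh(k\log k)}$ configurations. Breadth-first search over the configurations gives the optimum.
\end{proof}

\section{A Matching Lower Bound}

We now show that the running time of Theorem~\ref{thm:alg} is optimal under ETH. We first describe gadgets that control when robots move. We then turn a formula with $N$ variables into a constraint system with $\bigoh(N/\log N)$ variables that can be checked by $\bigoh(N/\log N)$ connectivity queries. Finally, we let robots choose the values and perform the queries.

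\subsection{Keepers, Clocks and Turnstiles}\label{sec:gadgets}

A robot is a \emph{keeper} if its start and destination are the same vertex $v$, and some degree-1 neighbor of $v$ is the start of a robot whose destination lies elsewhere. That robot must visit $v$, so a keeper moves at least twice in every schedule.

An instance is \emph{tight} if all robots have destinations, every robot whose destination is its start is a keeper, and $\ell$ equals $k$ plus the number of keepers. In particular, $\ell\le2k$. In a solution of a tight instance, each keeper moves exactly twice and each other robot exactly once. The time interval from the first to the second move of a keeper is its \emph{absence}, and the vertex where it waits meanwhile is its \emph{shelter}. The statements in this subsection concern solutions of tight instances.

A \emph{clock} consists of vertices $g_0,\dots,g_r$, called \emph{gates}, and for each $j\in[r]$ a robot with start $g_j$ and destination $g_{j-1}$. No other robot has a gate as a terminal. The move from $g_j$ is \emph{tick} $j$. The ticks happen in order, because $g_j$ must be vacated before it is filled. \emph{Slot} $j$, also called the slot of $g_j$, is the time between ticks $j$ and $j+1$. Slot $0$ precedes the first tick, and slot $r$ follows the last.

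\begin{observation}\label{obs:clock}
During slot $j$, all gates except $g_j$ hold clock robots. During tick $j$, all gates except $g_{j-1}$ and $g_j$ do. Hence a robot outside the clock can be on $g_j$ only in slot $j$, and each of its moves visits at most one gate.
\end{observation}

A \emph{turnstile} is an induced star with a \emph{center} and three further vertices: the \emph{exit}, the \emph{pocket} and the \emph{entrance}. Only the exit and the entrance have neighbors outside the star. It carries three robots. The \emph{first guard} must go from the pocket to the exit, the \emph{second guard} must go from the entrance to the pocket, and the \emph{courier} is a keeper at the center. All other robots are \emph{foreign} to the turnstile and have no terminals in it.

\begin{lemma}\label{lem:turnstile}
Every turnstile has the following properties.
\begin{enumerate}[(a)]
\item The courier leaves the turnstile through the exit in its first move, and returns through the entrance in its second move.
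\item No foreign robot is in the turnstile while one of its three robots moves.
\item A foreign robot that enters the turnstile leaves it through the vertex by which it entered.
\end{enumerate}
\end{lemma}

\begin{proof}
Both guards pass through the center, and the first must vacate the pocket before the second arrives. So the order of moves is courier, first guard, second guard, courier. At the courier's first move, the pocket and the entrance are occupied, and the courier cannot stay at the exit, which the first guard needs. At its second move, the exit and the pocket are occupied. This proves (a).

In each of the four moves, every vertex of the star lies on the path of the move or holds a guard. This proves (b). Finally, the entrance is occupied until the first guard moves, and the exit is occupied afterwards. By (b), no foreign robot stays inside across that move, which gives (c).
\end{proof}

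\subsection{Checking Many Constraints with Few Queries}

\begin{definition}\label{def:sweep}
A \emph{sweep} of a graph $\Gamma$ with vertex set $W$ is a sequence of \emph{events}. The events are a \emph{birth} and a later \emph{death} of each $w\in W$, and some \emph{queries}, each of which is a pair of distinct vertices. The \emph{lifetime} of $w$ consists of the events from its birth to its death inclusive, and $w$ is \emph{alive} at these events. We require the following.
\begin{description}
\item[(S1)] The vertices die in the order in which they are born.
\item[(S2)] At each query $(\alpha,\beta)$, the alive vertices induce a forest in $\Gamma$ that contains an $\alpha$-$\beta$ path, called the \emph{query path}.
\item[(S3)] Every edge of $\Gamma$ lies on a query path.
\end{description}
Consider a partition of $W$ into \emph{pools}, and let $P(w)$ be the pool of $w$. The partition is \emph{compatible} with the sweep if the following hold.
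\begin{description}
\item[(P1)] No lifetime meets the lifetimes of two distinct members of one pool. In particular, the members of a pool have disjoint lifetimes.
\item[(P2)] For each edge $ww'$ of $\Gamma$, the only pair in $P(w)\times P(w')$ whose lifetimes meet is $(w,w')$.
\end{description}
\end{definition}

A \emph{swept system} consists of a set $W$ and an integer $D$, together with:
\begin{itemize}
\item two graphs $\Gamma_1,\Gamma_2$ on $W$, each edge of which carries a binary constraint over $[D]$;
\item a sweep of each of the two graphs, with at most $3|W|$ events;
\item a partition of $W$ into pools of size $D$ that is compatible with both sweeps.
\end{itemize}
It is \emph{satisfiable} if some assignment $W\to[D]$ satisfies the constraints of both graphs.

\begin{lemma}\label{lem:system}
Let $\varphi$ be a 3-CNF formula with $N$ variables, each occurring in at most three clauses. In polynomial time we can construct a swept system with $|W|=\bigoh(N/\log N)$ that is satisfiable if and only if $\varphi$ is.
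\end{lemma}

\begin{proof}
For a power of two $q$, put
\[
b=\lceil N/q^2\rceil,\qquad L=57b,\qquad K=2^L,\qquad D=4K,\qquad Q=2q.
\]
Choose the least $q$ with $D^3\le q$. For large $N$, this inequality holds whenever $q^2\ge1000N/\log N$, because then $\log D^3=171b+6\le0.171\log N+177\le\log q$. Hence $q^2=\bigoh(N/\log N)$.

\smallskip\noindent\emph{Addresses and colors.}
Give each variable $v$ an \emph{address} in $[0,q)^2$, with at most $b$ variables per address. Its first coordinate is $\row(v)$. A clause \emph{meets} the rows of its variables. Each row is met by at most $3qb$ clauses. So we can greedily partition the clauses into $9qb$ classes such that no two clauses in one class meet a common row.

Group the classes into $q$ \emph{columns} of $9b$ classes each, and let $\col(C)\in[0,q)$ be the column of a clause $C$. At most $9b$ clauses of a given column meet a given row. Thus each column has at most $9qb$ clauses. We give each clause $C$ an address in $[0,q)^2$ with second coordinate $\col(C)$, with at most $9b$ clauses per address.

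An \emph{occurrence} is a pair $(v,C)$ in which $v$ is a variable of $C$. It has three attributes: the address of $v$, the address of $C$, and the pair $(\row(v),\col(C))$. Each value of these attributes is shared by at most $3b$, $27b$ and $27b$ occurrences, respectively. We can therefore greedily color the occurrences with colors from $[L]$ so that occurrences agreeing in any attribute have different colors.

\smallskip\noindent\emph{The constraints.}
Let $W=\{z_x,u_x : x\in[0,Q)^2\}$. A value of $u_x$ is a string of $L$ bits. A value of $z_x$ consists of an assignment to the variables with address $x$ and, independently for each clause with address $x$, an assignment to its variables that satisfies it. Each domain is nonempty and has at most $K$ elements. By repeating values, we take every domain to be $[D]$.

For an occurrence $(v,C)$ of color $j$, let $y=(\row(v)+2^j,\col(C)+2^j)$. Let $x$ and $x'$ be the addresses of $v$ and $C$. We add two constraints:
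\begin{itemize}
\item an edge $z_xu_y$ of $\Gamma_1$, requiring bit $j$ of $u_y$ to be the value that $z_x$ assigns to the variable $v$;
\item an edge $z_{x'}u_y$ of $\Gamma_2$, requiring bit $j$ of $u_y$ to be the value of $v$ in the assignment that $z_{x'}$ holds for $C$.
\end{itemize}
Distinct occurrences use distinct pairs $(y,j)$. So these constraints are satisfiable if and only if $\varphi$ is.

Fix $\rho\in\{1,2\}$ for the rest of the proof, and write $Z_t=\{z_x:x_\rho=t\}$ and $U_t=\{u_x:x_\rho=t\}$. By the choice of the coloring, the edges of color $j$ in $\Gamma_\rho$ form a matching, and each of them joins some $Z_t$ to $U_{t+2^j}$. Add edges of color $j$ with always-true constraints until $Z_t$ is perfectly matched to $U_{t+2^j}$ whenever $t,t+2^j\in[0,Q)$.

\smallskip\noindent\emph{The sweep.}
Let the \emph{position} of a vertex of $Z_t$ be $t$, and that of a vertex of $U_t$ be $t-K$. The sweep has steps $\tau=-K,\dots,Q+K-1$. In step $\tau$, first the vertices of position $\tau-K$ die, then those of position $\tau$ are born, and then the queries of the step take place. Ties among births and among deaths are broken by one fixed order of $W$, so (S1) holds. At the queries of step $\tau$, the alive vertices are those of the sets $Z_t$ with $\tau-K<t\le\tau$ and of the sets $U_t$ with $\tau<t\le\tau+K$.

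These vertices induce a forest. To see this, give an alive vertex of $Z_t$ or $U_t$ the positive weight $|t-\tau-\frac12|$. The weights of the ends of an edge of color $j$ sum to $2^j$. Suppose that there is a cycle, and consider a vertex of maximum weight $\omega$ on it. Both of its cycle edges have weight sums in $(\omega,2\omega]$, and this interval contains only one power of two. So the two edges have the same color, which is impossible in a matching.

To define the queries, let $o_0=0$ and $o_j=o_{j-1}-(-2)^j$. This sequence begins $0,2,-2,6,-10$. Let $J_j$ be the interval with ends $o_{j-1}$ and $o_j$. It has length $2^j$, its left end has even index, and
\[
[0,2]=J_1\subseteq J_2\subseteq\dots\subseteq J_L\subseteq(-K,K].
\]
For $0\le\tau\le Q-3$, let $h\le L$ be the largest index with $\tau+J_h\subseteq[0,Q-1]$. Consider the first $h+1$ sets of the sequence
\[
Z_{\tau+o_0},\quad U_{\tau+o_1},\quad Z_{\tau+o_2},\quad U_{\tau+o_3},\quad\dots
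\]
Their vertices are alive, and consecutive sets are joined by perfect matchings of colors $1,\dots,h$. These matchings form $Q$ disjoint paths. In step $\tau$ we query the two ends of each of them.

This gives (S2). There are at most $Q^2\le|W|$ queries, and hence at most $3|W|$ events. The matching between $Z_t$ and $U_{t+2^j}$ is covered in the step $\tau$ with $\tau+J_j=[t,t+2^j]$, which gives (S3).

\smallskip\noindent\emph{The pools.}
Note that $D^3$ divides $Q$, and write coordinates in base $D$. Let $x\oplus_i c$ be obtained from $x$ by adding $c$, modulo $D$ and without carry, to the digit of weight $D^i$ in both coordinates. The pools are the sets
\[
\{u_{x\oplus_1c}:c\in[0,D)\}\qquad\text{and}\qquad\{z_{x\oplus_2c}:c\in[0,D)\}.
\]
They do not depend on $\rho$. The positions of distinct members differ by at least $D$ and at most $D^2-D$ in a pool of the first kind, and by at least $D^2$ in a pool of the second kind.

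Vertices whose lifetimes meet have positions differing by at most $K$. Since $2K<D$, (P1) follows. For (P2), let $zu$ be an edge, so that the lifetimes of its ends meet by (S3). Suppose that the lifetimes of $z'\in P(z)$ and $u'\in P(u)$ meet as well. Then the positions of $z$ and $z'$ differ by at most $D^2-D+2K<D^2$. Hence $z'=z$, and $u'=u$ by (P1).
\end{proof}

\subsection{Simulating a Swept System by Robots}

We cannot afford a vertex for every value of every $w\in W$. Instead, the members of a pool will share their values. A \emph{stock} gives each pool its own set of $D$ \emph{items}, each having a value in $[D]$. A bijection $f$ from $W$ to the set of all items is \emph{good} if each $f(w)$ is an item of $P(w)$ and the values of the items $f(w)$ satisfy all constraints. A swept system is satisfiable if and only if some stock has a good bijection.

Given a swept system and a stock, we construct a tight instance as follows. We refer to the sweep of $\Gamma_\rho$ as \emph{round} $\rho$.

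\begin{description}
\item[Hubs.] For each item $i$ and round $\rho$ there is a \emph{hub} $h_i^\rho$ holding a keeper. It has two pendant leaves, with a robot that must go from one to the other. Let $H^\rho(w)$ be the set of hubs $h_i^\rho$ with $i$ an item of $P(w)$. For each edge $ww'$ of $\Gamma_\rho$, join $h_i^\rho\in H^\rho(w)$ to $h_{i'}^\rho\in H^\rho(w')$ whenever the values of $i$ and $i'$ satisfy the constraint of that edge.

\item[Turnstiles.] Each item $i$ has a turnstile. Its exit is adjacent to $h_i^1$, and its entrance is adjacent to $h_i^2$.

\item[Clock.] List the events of round $1$ and then those of round $2$. Each event contributes two consecutive gates to a single clock. These two gates are not adjacent, and the tick from the second to the first is the \emph{test} of the event. The second gate of each event is adjacent to the first gate of the next event. In round $\rho$, both gates of the birth of $w$ and both gates of its death are adjacent to all of $H^\rho(w)$. For a query $(\alpha,\beta)$, the first gate is adjacent to all of $H^\rho(\alpha)$, and the second to all of $H^\rho(\beta)$.

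\item[Cells.] Call the first gate of the birth of $w$ its \emph{opening gate} in that round, and the second gate of its death its \emph{closing gate}. For each $w$ we add three initially free vertices of degree two. For $\rho=1,2$, the \emph{short cell} $c_w^\rho$ is adjacent to the opening and closing gates of $w$ in round $\rho$. The \emph{long cell} $c_w$ is adjacent to the two opening gates of $w$.
\end{description}

The graph has at most $25|W|$ vertices. The intention is that the hub of $f(w)$ is free while $w$ is alive, and that the couriers force the same $f$ in both rounds.

\begin{lemma}\label{lem:complete}
If there is a good bijection $f$, then the instance has a solution.
\end{lemma}

\begin{proof}
Perform the ticks in order. Fix a round $\rho$ and $w\in W$, and let $h=h^\rho_{f(w)}$. In the slot of the opening gate of $w$, the keeper of $h$ moves through that gate to $c_w^\rho$, and the robot on a leaf of $h$ makes its move. If $\rho=1$, the courier of $f(w)$ then moves through $h$ and the gate to $c_w$, after which its two guards move. If $\rho=2$, this courier returns from $c_w$ through the gate and $h$. In the slot of the closing gate of $w$, the keeper of $h$ returns.

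The tests of the birth and the death of $w$ pass through $h$. The test of a query passes through the hubs $h^\rho_{f(w)}$ for $w$ on the query path. These hubs are free, and consecutive ones are adjacent because $f$ is good. Every other tick uses a single edge. Each keeper moves twice and each other robot once.
\end{proof}

\begin{lemma}\label{lem:sound}
If the instance has a solution, then there is a good bijection.
\end{lemma}

\begin{proof}
Fix a solution. The \emph{period} of $w$ in round $\rho$ is the time from the slot of its opening gate to the slot of its closing gate, inclusive.

\smallskip\noindent\emph{Step 1: the couriers define a bijection.}
Let \emph{side} $\rho$ consist of the hubs, their leaves, the gates and the short cells of round $\rho$. The two sides are connected only by the turnstiles, the long cells, and one edge between two gates. By Observation~\ref{obs:clock}, a keeper cannot use that edge, nor pass through a long cell in a single move. By Lemma~\ref{lem:turnstile}(c), it cannot change sides through a turnstile to which it is foreign. So, outside its own turnstile, a keeper can change sides only by using a long cell as its shelter.

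In particular, the keeper of a hub changes sides at most once. As it returns to its start, it never changes sides.

By Lemma~\ref{lem:turnstile}(a), the courier of $i$ travels from $h_i^1$ to $h_i^2$ outside its own turnstile. Its shelter is therefore some $c_w$, and its two moves take place in the slots of the two opening gates of $w$. All couriers are in their shelters at the tick between the rounds, so their shelters are distinct. There are $|W|$ couriers, and we obtain a bijection $f$ such that the courier of $f(w)$ has shelter $c_w$.

\smallskip\noindent\emph{Step 2: absences are short.}
Fix a round $\rho$. We claim that the absence of the keeper of each hub of this round lies within one slot, or within the period of some member of $W$ in round $\rho$. Otherwise, choose a counterexample $h$ whose keeper has an inclusion-maximal absence, and consider the shelter of this keeper.

If the shelter is a gate, then the absence lies within one slot. The same holds if it is a long cell, which must be entered and left through the same gate. If the shelter is $c_w^\rho$, then the absence lies within the period of $w$.

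In the remaining case, there is a hub $h'$ of round $\rho$ such that the shelter is $h'$, a leaf of $h'$, or a vertex of the turnstile attached to $h'$. Since the keeper never changes sides, both of its moves visit $h'$. If $h'\ne h$, then both moves lie strictly inside the absence of the keeper of $h'$. That absence satisfies the claim by maximality, so $h$ is not a counterexample.

Finally, let $h'=h$. The shelter is not a leaf of $h$, because the robot travelling between the two leaves moves during the absence. It is not in the turnstile either: the courier passes through $h$ during the absence, and Lemma~\ref{lem:turnstile}(b) applies. This proves the claim.

\smallskip\noindent\emph{Step 3: each member of $W$ uses one hub.}
Consider the test of the birth or death of $w$ in round $\rho$. All gates of other events are occupied, so cells are dead ends. Hence the test passes through a hub of $H^\rho(w)$. Let $S_w$ be the set of hubs in $H^\rho(w)$ whose keeper is absent at one or both of these two tests.

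An absence containing a tick does not lie within one slot, so by Step 2 it lies within a period. By (P1), the sets $S_w$ for the $D$ members of a pool are therefore pairwise disjoint. They are nonempty subsets of a set of $D$ hubs, so each is a singleton. Write $S_w=\{h^\rho_{f_\rho(w)}\}$. Then $f_\rho$ is a bijection from $W$ to the items, and $f_\rho(w)$ is an item of $P(w)$.

The absence of the keeper of $h^\rho_{f_\rho(w)}$ contains the tests of both the birth and the death of $w$. It lies within some period, and by (S1) this can only be the period of $w$. Thus
\begin{equation}\label{eq:period}
\text{the keeper of $h^\rho_{f_\rho(w)}$ is absent only during the period of $w$ in round $\rho$.}
\end{equation}

\smallskip\noindent\emph{Step 4: the rounds agree.}
The courier of $f(w)$ passes through $h^\rho_{f(w)}$ in the slot of the opening gate of $w$ in round $\rho$. By~\eqref{eq:period}, $\pi(w)=f_\rho^{-1}(f(w))$ is alive at the birth of $w$. So the permutation $\pi$ maps each member of $W$ to one born no later. It must be the identity, and hence $f_1=f_2=f$.

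\smallskip\noindent\emph{Step 5: the constraints hold.}
Consider the test of a query $(\alpha,\beta)$ in round $\rho$. No internal vertex of its path is a gate, a cell or a leaf. By Lemma~\ref{lem:turnstile}(c), none lies in a turnstile. So the internal vertices are free hubs $h^\rho_{f(w_1)},\dots,h^\rho_{f(w_r)}$. By~\eqref{eq:period}, the distinct elements $w_1,\dots,w_r$ are alive. Since $w_1\in P(\beta)$ and $w_r\in P(\alpha)$, (P1) gives $w_1=\beta$ and $w_r=\alpha$.

The edge between the hubs of $f(w_j)$ and $f(w_{j+1})$ was created for some edge of $\Gamma_\rho$ between $P(w_j)$ and $P(w_{j+1})$. By (P2), that edge is $w_jw_{j+1}$. So the values of $f(w_j)$ and $f(w_{j+1})$ satisfy its constraint. By (S2), $w_1,\dots,w_r$ is the query path. By (S3), all constraints are satisfied, and $f$ is good.
\end{proof}

\begin{theorem}\label{thm:eth}
Under ETH, \cmpl cannot be solved in time $2^{o(n\log n)}$, even if every robot has a destination and $\ell\le2k$. In particular, it cannot be solved in time $2^{o(k\log k)}\cdot n^{\bigoh(1)}$.
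\end{theorem}

\begin{proof}
Given a formula as in Proposition~\ref{prop:eth}, construct the system of Lemma~\ref{lem:system}. Up to renaming items, a stock is a choice of a multiset of $D$ values for each pool. So the number of stocks is $\binom{2D-1}{D}^{|W|/D}\le4^{|W|}=2^{o(N)}$.

Construct the instance of \cmpl for each stock. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, the formula is satisfiable if and only if one of these is a \YES-instance. Each has $n=\bigoh(N/\log N)$ vertices, so a $2^{o(n\log n)}$-time algorithm would decide the formula in time $2^{o(N)}$. The last claim follows from $k\le n$.
\end{proof}

\section{Ruling Out Polynomial Kernels}\label{sec:kernel}

We use the gadgets of Section~\ref{sec:gadgets} once more, this time to store many formulas along a single path. It is convenient to pass through a problem on words.

In \textsc{List Factorization}, we are given a word $Y$ over an alphabet $\Sigma$, an integer $r\ge1$, and a list $\Lambda(a)\subseteq[r]$ for each $a\in\Sigma$. The question is whether $Y$ can be written as $Y_1Y_2\cdots Y_r$, with empty factors allowed, so that each letter $a$ occurs in some $Y_j$ with $j\in\Lambda(a)$.

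\begin{lemma}\label{lem:factor}
An instance of \textsc{List Factorization} can be transformed, in time polynomial in $|Y|+|\Sigma|+r$, into an equivalent tight instance of \cmpl with $\bigoh(|\Sigma|+r)$ robots.
\end{lemma}

\begin{proof}
Create an initially free path, the \emph{track}. From left to right, it has one vertex for each position of $Y$, with $r$ \emph{blank} vertices before each position and after the last one.

Create a clock in which consecutive gates are adjacent. It starts with $2r-1$ \emph{loading gates} $e_1,d_1,e_2,\dots,d_{r-1},e_r$, in this order, each adjacent to the right end of the track. These are followed by \emph{unloading gates}. First there is one for each letter $a$, adjacent to all positions that carry $a$. Then there is a final one, adjacent to the right end of the track.

Each letter $a$ has a turnstile. Its exit is adjacent to the gates $e_j$ with $j\in\Lambda(a)$, and its entrance is adjacent to the unloading gate of $a$. Each $j\in[r-1]$ also has a turnstile, with exit adjacent to $d_j$ and entrance adjacent to the final gate. Its courier is called \emph{separator} $j$.

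Suppose that a valid factorization exists. For each letter $a$, choose an occurrence in a factor $Y_j$ with $j\in\Lambda(a)$, and send the courier of $a$ there in the slot of $e_j$. In the slot of $d_j$, send separator $j$ to a blank vertex at the boundary between $Y_j$ and $Y_{j+1}$. We can choose the blanks and order these moves so that the track is filled from left to right. The guards of each turnstile move right after its courier has left. Each letter's courier later returns directly through its unloading gate. Finally, the separators return from right to left. This is a solution.

Conversely, consider a solution. By Lemma~\ref{lem:turnstile}(a) and Observation~\ref{obs:clock}, each courier makes its first move in the slot of a loading gate and its second move in the slot of an unloading gate. So its shelter is not a gate. Nor is it in another turnstile, which it would enter through the exit and, by Lemma~\ref{lem:turnstile}(c), would have to leave towards a loading gate. Thus all shelters are on the track.

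All couriers enter the track at its right end before any of them leaves. Their order from left to right is therefore their order of arrival. Cut $Y$ at the shelters of the separators, assigning a position occupied by a separator to the factor on its left. If the courier of $a$ arrives in the slot of $e_j$, then $j\in\Lambda(a)$, and exactly $j-1$ separators lie to its left. It leaves while all separators are still in place, and it does so through a position that carries $a$. Hence $a$ occurs in $Y_j$.
\end{proof}

\begin{theorem}\label{thm:kernel}
Unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}$, \cmpl has no kernel of size polynomial in $k+\ell$, even if every robot has a destination.
\end{theorem}

\begin{proof}
Take $t$ 3-CNF formulas on the variables $1,\dots,\nu$. By repeating formulas, we may assume that $t=2^h$. We construct an instance of \textsc{List Factorization}. Its alphabet consists of all $\bigoh(\nu^3)$ possible clauses, markers $\#_0,\dots,\#_\nu$, and selectors $\sigma_1,\dots,\sigma_h$.

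Let the word $N_v$ list all possible clauses containing the literal $\neg v$, and let $P_v$ list those containing the literal $v$. For an input formula $\varphi$, let $A_\varphi$ list the clauses that are \emph{not} in $\varphi$, and put
\[
B_\varphi=A_\varphi\,\#_0\,N_1P_1\,\#_1\,N_2P_2\,\#_2\cdots N_\nu P_\nu\,\#_\nu .
\]
These are the words of level $0$. For $j\in[h]$, pair up the words of level $j-1$, and turn each pair $B,B'$ into the word $B\sigma_jB'$ of level $j$. Let $Y$ be the unique word of level $h$. We ask for $2h+3\nu+2$ factors, named in order
\[
L_h,\dots,L_1,\quad A,\ M_0,\quad T_1,F_1,M_1,\ \dots,\ T_\nu,F_\nu,M_\nu,\quad R_1,\dots,R_h.
\]
The list of $\sigma_j$ is $\{L_j,R_j\}$, and the list of $\#_v$ is $\{M_v\}$. The list of a clause $C$ consists of $A$, all $T_v$ with $v\in C$, and all $F_v$ with $\neg v\in C$.

Suppose that some input formula $\varphi$ has a satisfying assignment. For each $j$, consider the word $B\sigma_jB'$ of level $j$ that contains $B_\varphi$. If $B_\varphi$ lies in $B'$, let $L_j=B\sigma_j$ and let $R_j$ be empty. Otherwise, let $R_j=\sigma_jB'$ and let $L_j$ be empty. Put $A=A_\varphi$ and $M_v=\#_v$. Assign all of $N_vP_v$ to $T_v$ if $v$ is true, and to $F_v$ otherwise. This factorization is valid.

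Conversely, take a valid factorization. Suppose that the factors from $L_j$ to $R_j$ lie in one word of level $j$, as they do for $j=h$. That word contains $\sigma_j$ exactly once, and this occurrence must lie in $L_j$ or $R_j$. So the factors strictly between $L_j$ and $R_j$ lie in one word of level $j-1$. By induction, the factors from $A$ to $M_\nu$ lie in a single $B_\varphi$. The markers then force $A$ to lie in $A_\varphi$, and each $T_vF_v$ to lie in $N_vP_v$.

Set $v$ to true if and only if $T_v$ contains a position of $P_v$. A clause $C$ of $\varphi$ does not occur in $A$. If it occurs in $T_v$ with $v\in C$, then that occurrence is in $P_v$, so $v$ is true. Otherwise it occurs in some $F_v$ with $\neg v\in C$. That occurrence is in $N_v$, so $T_v$ ends before $P_v$, and $v$ is false. Hence $\varphi$ is satisfied.

Lemma~\ref{lem:factor} now gives an equivalent instance of \cmpl with $k+\ell=\bigoh(\nu^3+\log t)$, and Proposition~\ref{prop:cross} applies.
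\end{proof}

\section{Conclusion}

We have shown that \cmpl can be solved in linear time for every fixed $k$, with a dependence $2^{\bigoh(k\log k)}$ on the number of robots that is optimal under ETH. We have also shown that a polynomial kernel is unlikely to exist. Our results suggest the following questions.
\begin{enumerate}
\item Can \cmpl be solved in time $2^{\bigoh(k)}\cdot n^{\bigoh(1)}$ on planar graphs?
\item Does the $2^{\Omega(n\log n)}$ lower bound also hold when each move is along a single edge? Our reduction depends on long moves.
\item Does \cmpl have a polynomial Turing kernel parameterized by $k$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BJK} H.~L. Bodlaender, B.~M.~P. Jansen, and S.~Kratsch. Kernelization lower bounds by cross-composition. \emph{SIAM J. Discrete Math.}, 28(1):277--305, 2014.

\bibitem{BTY} H.~L. Bodlaender, S.~Thomass\'e, and A.~Yeo. Kernel bounds for disjoint cycles and disjoint paths. \emph{Theor. Comput. Sci.}, 412(35):4570--4578, 2011.

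\bibitem{BEMN} N.~Bousquet, R.~El~Sabeh, A.~E. Mouawad, and N.~Nishimura. On the complexity of the single-move labeled token routing problem. arXiv:2610.09084, 2026.

\bibitem{CDP} G.~C\u{a}linescu, A.~Dumitrescu, and J.~Pach. Reconfigurations in graphs and grids. \emph{SIAM J. Discrete Math.}, 22(1):124--138, 2008.

\bibitem{CMMN} A.~Cooper, S.~Maaz, A.~E. Mouawad, and N.~Nishimura. Parameterized complexity of reconfiguration of atoms. \emph{Algorithmica}, 86(10):3284--3308, 2024.

\bibitem{CFG} M.~Cygan, F.~V. Fomin, A.~Golovnev, A.~S. Kulikov, I.~Mihajlin, J.~Pachocki, and A.~Soca{\l}a. Tight lower bounds on graph embedding problems. \emph{J. ACM}, 64(3), 2017.

\bibitem{book} M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DEGK} A.~Deligkas, E.~Eiben, R.~Ganian, and I.~Kanj. Coordinated motion planning is FPT on discretized simple polygons. arXiv:2605.07570, 2026.

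\bibitem{DEGKR} A.~Deligkas, E.~Eiben, R.~Ganian, I.~Kanj, and M.~S. Ramanujan. Parameterized algorithms for coordinated motion planning: Minimizing energy. In \emph{ICALP}, 2024. arXiv:2404.15950.

\bibitem{EGKR} E.~Eiben, R.~Ganian, I.~Kanj, and M.~S. Ramanujan. A minor-testing approach for coordinated motion planning with sliding robots. In \emph{SoCG}, 2025. arXiv:2502.21175.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.}, 63(4):512--530, 2001.

\bibitem{KW} D.~J. Kleitman and D.~B. West. Spanning trees with many leaves. \emph{SIAM J. Discrete Math.}, 4(1):99--106, 1991.

\bibitem{KMS} D.~Kornhauser, G.~L. Miller, and P.~G. Spirakis. Coordinating pebble motion on graphs, the diameter of permutation groups, and applications. In \emph{FOCS}, pages 241--250, 1984.

\bibitem{MOS} N.~M\"ahlmann, P.~Ossona de Mendez, N.~Schirrmacher, S.~Siebertz, G.~Stamoulis, D.~M. Thilikos, and A.~Vigny. A logic for minor-free graph classes: Model checking, dependence, and combinatorial reconfiguration. arXiv:2610.05263, 2026.

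\bibitem{MNO} T.~Miltzow, L.~Narins, Y.~Okamoto, G.~Rote, A.~Thomas, and T.~Uno. Approximation and hardness of token swapping. In \emph{ESA}, 2016. arXiv:1602.05150.

\bibitem{PD} M.~P\u{a}tra\c{s}cu and E.~D. Demaine. Logarithmic lower bounds in the cell-probe model. \emph{SIAM J. Comput.}, 35(4):932--963, 2006.

\bibitem{Tovey} C.~A. Tovey. A simplified NP-complete satisfiability problem. \emph{Discrete Appl. Math.}, 8(1):85--89, 1984.

\end{thebibliography}
\end{document}
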